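\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{On moments of arbitrary order of the integrated exponential L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain exact formulas for the joint moments, of arbitrary complex order, of the exponential of a L\'evy process and its integral up to a fixed time. A combinatorial identity expresses these moments as limits of determinants whose entries involve only the one-dimensional distributions of the process. For orders with real part above $-1$ the limit is an absolutely convergent series, valid whenever the moment exists, and lower orders follow by differentiation. We apply the formulas to the logistic equation with L\'evy noise, and we extend a large-time limit theorem of Minchev and Savov beyond regularly varying tails, as they asked.
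\end{abstract}

\section{Introduction}

Let $\xi$ be a real L\'evy process, started at $0$ and not killed, with L\'evy measure $\Pi$. We write $\E e^{u\xi_t}=e^{t\psi(u)}$ when this average exists. For
\begin{equation}\label{eq:gbm}
\xi_t=\Big(\mu-\frac{\sigma^2}{2}\Big)t+\sigma W_t ,
\end{equation}
with $W$ a Wiener process, $e^{\xi_t}$ is the geometric Brownian motion. Asian options, branching in random environment and logistic growth all lead to the integral $A_t=\int_0^te^{\xi_s}ds$ and to the moments
\begin{equation}\label{eq:M}
M_{a,z}(t)=\E\big[e^{a\xi_t}A_t^{\,z}\big],\qquad a,z\in\mathbb C,\quad t>0 .
\end{equation}

Positive integer orders are well understood, because $A_t^n$ is an $n$-fold integral. For \eqref{eq:gbm} they were computed by Dufresne \cite{Duf89} and Yor \cite{Yor}, and written as divided differences by Baxter and Brummelhuis \cite{BB}. Caravelli, Mansour, Sindoni and Severini \cite{CMSS} expressed $M_{0,n}$ and $M_{1,n}$ as Hessenberg determinants. Salminen and Vostrikova \cite{SV} treated processes with independent increments.

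For other orders, formulas at a fixed time are known in special cases: Brownian motion with drift \cite{Yor,Duf00}, the order $-1$ \cite{CHY}, half-integer orders for symmetric processes \cite{PSS}, and complex orders when $-\xi$ belongs to a wide class of subordinators \cite{BS,PSS}. A series for general L\'evy processes is left for future work in \cite[Remark 2.9]{PSS}; see also the survey \cite{MSsurvey}. What is known in general is the Laplace transform in $t$ of $M_{0,z}$, which Patie and Savov \cite{PS} expressed through the Bernstein-gamma functions of the Wiener--Hopf factors. Minchev and Savov \cite{MS} linked these functions to the potential measures of $\xi$, and obtained large-time asymptotics by Tauberian arguments.

Here we compute \eqref{eq:M} at a fixed time, for general $\xi$. Throughout, we put
\[
\theta=z+1,\qquad \alpha=\re a,\qquad \zeta=\re z,\qquad (\theta)_n=\theta(\theta+1)\cdots(\theta+n-1),
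\]
and
\begin{equation}\label{eq:p}
g_\theta(x)=\frac{e^{\theta x}-1}{e^x-1},\quad g_\theta(0)=\theta,\qquad\qquad p(s)=\E\big[e^{a\xi_s}g_\theta(\xi_s)\big].
\end{equation}
We show that $M_{a,z}$ is a limit of determinants built from the single function $p$ (Theorem \ref{thm:det}). For $\zeta>-1$ it is also a convergent series, and it solves
\[
t\,M_{a,z}(t)=\int_0^tp(t-s)\,M_{a,z}(s)\,ds
\]
(Theorem \ref{thm:series}). For $a=0$ and $-1<\zeta<0$, the Laplace transform of the series is another form of the formula of \cite{PS}, close to the representation in \cite{MS}. Our derivation is combinatorial and uses no Wiener--Hopf factors. It includes the endpoint $\xi_t$, and it reaches $\zeta\le-1$, where the Laplace integral diverges at $t=0$.

\section{Calculation of moments}

The idea is to replace $A_t/t$ by a Riemann sum with random weights. Let $(D_0,\dots,D_n)$ be uniform on the simplex $\{D_k\ge0,\ \sum_kD_k=1\}$. For $x\in\mathbb R^n$ put $S_0=0$, $S_k=x_1+\dots+x_k$, and $x_C=\sum_{i\in C}x_i$ for $C\subseteq\{1,\dots,n\}$. Define
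\[
\Phi_\theta(x_1,\dots,x_n)=\E\Big[\Big(\sum_{k=0}^nD_ke^{S_k}\Big)^{\theta-1}\Big].
\]
The next lemma is an analogue for $\Phi_\theta$ of the Bohnenblust--Spitzer identity for $\max_kS_k$ \cite{Spitzer}. Its integer case is the counting argument behind Hoffman's symmetric sum theorem \cite{Hoffman}.

\begin{lemma}\label{lem:comb}
For all $n\ge1$, $x\in\mathbb R^n$ and $\theta\in\mathbb C$,
\begin{equation}\label{eq:comb}
\frac{(\theta)_n}{n!}\sum_{\pi\in\mathfrak S_n}\Phi_\theta(x_{\pi(1)},\dots,x_{\pi(n)})=\sum_{\pi\in\mathfrak S_n}\ \prod_{C\text{ cycle of }\pi}g_\theta(x_C).
\end{equation}
\end{lemma}

\begin{proof}
First let $\theta=N$ be a positive integer. We have $\E\prod_kD_k^{m_k}=n!\prod_km_k!/(n+\sum_km_k)!$. The multinomial theorem and the substitution $i_j=m_j+\dots+m_n$ therefore give
\[
\frac{(N)_n}{n!}\Phi_N(x)=\sum_{m_0+\dots+m_n=N-1}e^{\sum_km_kS_k}=\sum_{N>i_1\ge\dots\ge i_n\ge0}e^{\sum_ji_jx_j}.
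\]
Hence the left side of \eqref{eq:comb} is the sum of $e^{v\cdot x}$ over $v\in\{0,\dots,N-1\}^n$, each term counted once for every permutation that sorts $v$ in nonincreasing order. There are as many such permutations as permutations fixing $v$. Moreover, $\pi$ fixes $v$ exactly when $v$ is constant on the cycles of $\pi$. The left side thus equals
\[
\sum_\pi\sum_{v:\,v\circ\pi=v}e^{v\cdot x}=\sum_\pi\prod_C\sum_{m=0}^{N-1}e^{mx_C}=\sum_\pi\prod_Cg_N(x_C).
\]

Now let $\theta$ be arbitrary. By continuity we may assume that $x_C\ne0$ for every nonempty $C$. The $n$-th derivative of $y^{\theta+n-1}$ is $(\theta)_ny^{\theta-1}$, so the Hermite--Genocchi formula for divided differences gives
\[
\frac{(\theta)_n}{n!}\Phi_\theta(x)=\sum_{k=0}^n\frac{e^{(\theta+n-1)S_k}}{\prod_{j\ne k}(e^{S_k}-e^{S_j})}.
\]
The difference of the two sides of \eqref{eq:comb} is therefore a finite sum $\sum_j\beta_je^{\theta u_j}$, where the $u_j$ are distinct real numbers and neither $u_j$ nor $\beta_j$ depends on $\theta$. This sum vanishes for $\theta=1,2,\dots$. A Vandermonde matrix with distinct nodes $e^{u_j}$ is invertible, so all $\beta_j$ vanish.
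\end{proof}

To pass to the limit we use the condition
\begin{equation}\label{eq:H}
\int_{|y|>1}\big(e^{\alpha y}+e^{(\alpha+\zeta)y}\big)\,\Pi(dy)<\infty ,
\end{equation}
which says that $\psi(\alpha)$ and $\psi(\alpha+\zeta)$ are finite. It holds for all $a,z$ if the jumps are bounded, and in particular for \eqref{eq:gbm}. It also ensures that $p$ is defined, since $g_\theta(x)=\theta\int_0^1(1-u+ue^x)^zdu$. With weights independent of $\xi$, set
\[
X_n=\sum_{k=0}^nD_k\,e^{\xi_{kt/n}} .
\]

\begin{lemma}\label{lem:limit}
Under \eqref{eq:H}, the function $M_{a,z}$ is finite and continuous on $(0,\infty)$, and
\[
M_{a,z}(t)=t^z\lim_{n\to\infty}\E\big[e^{a\xi_t}X_n^z\big].
\]
\end{lemma}

\begin{proof}
Let $\eta$ be $\xi$ with its jumps of modulus greater than $1$ removed. Then
\[
Y_T:=\sup_{0\le s\le t\le T}e^{\alpha\xi_t+\zeta\xi_s}\le e^{(|\alpha|+|\zeta|)\sup_{s\le T}|\eta_s|}\prod_y\max\big(1,e^{\alpha y},e^{(\alpha+\zeta)y}\big),
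\]
where $y$ runs over the jumps removed up to time $T$. The first factor is integrable because $\eta$ has bounded jumps \cite[Theorems 25.17 and 25.18]{Sato}. The product is independent of it, and is integrable by \eqref{eq:H}.

Both $X_n$ and $A_t/t$ are averages of values $e^{\xi_s}$ with $s\le t$. So $Y_T$ dominates $|e^{a\xi_t}X_n^z|$ and $|e^{a\xi_t}(A_t/t)^z|$ for $t\le T$. Since $\xi$ has no fixed jump times, finiteness and continuity follow. Given $\xi$, the mean of $X_n$ is $(n+1)^{-1}\sum_ke^{\xi_{kt/n}}$, which tends to $A_t/t$. Its variance is at most $\sup_{s\le t}e^{2\xi_s}/(n+2)$. Thus $X_n\to A_t/t$ in probability, and dominated convergence applies.
\end{proof}

The two lemmas lead to our determinant formula.

\begin{theorem}\label{thm:det}
Let $a,z\in\mathbb C$ satisfy \eqref{eq:H}, with $z\notin\{-1,-2,\dots\}$. Then, with $p_m=p(mt/n)$,
\begin{equation}\label{eq:det}
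M_{a,z}(t)=t^z\lim_{n\to\infty}\frac1{(z+1)_n}
\det\begin{pmatrix}
p_1&p_2&p_3&\cdots&p_n\\
-1&p_1&p_2&\cdots&p_{n-1}\\
0&-2&p_1&\cdots&p_{n-2}\\
\vdots&\ddots&\ddots&\ddots&\vdots\\
0&\cdots&0&-(n-1)&p_1
\end{pmatrix}.
\end{equation}
For each $n$, the expression under the limit equals $\E[e^{a\xi_t}X_n^z]$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:comb} to the increments $x_i=\xi_{it/n}-\xi_{(i-1)t/n}$, multiply by $e^{a\xi_t}=\prod_Ce^{ax_C}$, and average. On the left, the $n!$ terms have the same mean. On the right, the sums $x_C$ over the cycles of a given permutation are independent, and $x_C$ has the law of $\xi_{|C|t/n}$. Hence
\begin{equation}\label{eq:Z}
(\theta)_n\,\E\big[e^{a\xi_t}X_n^z\big]=Z_n,\qquad Z_k:=\sum_{\pi\in\mathfrak S_k}\prod_Cp_{|C|},\quad Z_0=1 .
\end{equation}
Sorting permutations by the length of the cycle containing $k$ gives
\[
Z_k=\sum_{m=1}^k\frac{(k-1)!}{(k-m)!}\,p_mZ_{k-m}.
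\]
The leading principal minors of the matrix in \eqref{eq:det} obey the same recurrence, by expansion along the last column. So the determinant is $Z_n$, and Lemma \ref{lem:limit} completes the proof.
\end{proof}

For imaginary $a$ and $z$, condition \eqref{eq:H} always holds. Theorem \ref{thm:det} therefore gives the characteristic function of $(\xi_t,\log A_t)$ for every L\'evy process.

We now evaluate the limit for $\zeta>-1$, under the weakest possible hypothesis.

\begin{theorem}\label{thm:series}
Let $\zeta>-1$ and $t>0$. The variable $e^{a\xi_t}A_t^z$ is integrable if and only if
\begin{equation}\label{eq:Hsharp}
\int_{|y|>1}e^{\alpha y}(1+e^y)^\zeta\,\Pi(dy)<\infty .
\end{equation}
In that case $\ell(s)=(p(s)-\theta)/s$ is bounded in modulus on $(0,t]$ by a constant $L$, and
\begin{equation}\label{eq:series}
M_{a,z}(t)=t^z+\sum_{r=1}^\infty\frac1{r!}\int\limits_{\substack{s_1,\dots,s_r>0\\ s_1+\dots+s_r<t}}(t-s_1-\dots-s_r)^z\prod_{i=1}^r\ell(s_i)\,ds_i .
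\end{equation}
The $r$-th term has modulus at most $t^\zeta(Lt)^r/\big(r!\,(\zeta+1)_r\big)$. Moreover,
\begin{equation}\label{eq:volterra}
t\,M_{a,z}(t)=\int_0^tp(t-s)\,M_{a,z}(s)\,ds .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $\eta$ be as in Lemma \ref{lem:limit}, and choose $K$ with $\PP(\sup_{s\le t}|\eta_s|\le K)>0$. Suppose that this event occurs, that $\xi$ has exactly one jump $y$ with $|y|>1$ in $[0,t]$, and that this jump falls in $[t/3,2t/3]$. Then $e^{\alpha\xi_t}A_t^\zeta$ is at least a positive constant times $e^{\alpha y}(1+e^y)^\zeta$. So integrability implies \eqref{eq:Hsharp}, which we assume from now on.

\emph{A uniform bound on $\ell$.} For $R\ge1$, let $\xi^R$ be $\xi$ with its jumps of modulus greater than $R$ removed, and let $p^R,\ell^R,M^R$ refer to $\xi^R$. Put
\[
V(x)=\max(e^{c_+x},e^{-c_-x}),\qquad c_+=\max(\alpha+\zeta,0),\quad c_-=\max(-\alpha,0).
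\]
Then $V(x+y)\le V(x)V(y)$, and \eqref{eq:Hsharp} is equivalent to $\int_{|y|>1}V\,d\Pi<\infty$. By the L\'evy--Khintchine formula, $\E V(\xi^R_s)$ is bounded uniformly in $R\ge1$ and $s\le t$.

The function $h(x)=e^{ax}g_\theta(x)$ is smooth, and
\[
h(x)=e^{(a+z)x}\,\frac{1-e^{-\theta x}}{1-e^{-x}}=e^{ax}\,\frac{1-e^{\theta x}}{1-e^{x}} .
\]
Since $\re\theta>0$, the first form for $x\ge1$ and the second for $x\le-1$ show that $h,h',h''$ are $O(V)$. Let $(\gamma,\sigma^2,\Pi)$ be the triplet of $\xi$. The generator of $\xi^R$ acts by
\[
\mathcal L^Rh(x)=\gamma h'(x)+\tfrac{\sigma^2}2h''(x)+\int_{|y|\le R}\big(h(x+y)-h(x)-yh'(x)1_{|y|\le1}\big)\Pi(dy),
\]
which is $O(V(x))$ uniformly in $R$. Dynkin's formula applies because $\xi^R$ has bounded jumps, and gives $p^R(s)-\theta=\int_0^s\E\,\mathcal L^Rh(\xi^R_u)\,du$. Thus $\ell^R$ is continuous on $(0,t]$, and $|\ell^R|\le L$ with $L$ independent of $R$.

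\emph{The series for bounded jumps.} Suppose that $\xi=\xi^R$, so that \eqref{eq:H} holds. Put $\delta=t/n$ and $d_k=(\theta)_k/k!$. The exponential formula for permutations is the identity of formal power series
\[
\sum_{k\ge0}Z_k\frac{w^k}{k!}=\exp\Big(\sum_{m\ge1}p(m\delta)\frac{w^m}m\Big)=(1-w)^{-\theta}\exp\Big(\delta\sum_{m\ge1}\ell(m\delta)w^m\Big).
\]
Taking the coefficient of $w^n$ and dividing by $d_n$, we get
\begin{equation}\label{eq:riemann}
\frac{Z_n}{(\theta)_n}=1+\sum_{r\ge1}\frac{\delta^r}{r!}\sum_{\substack{m_1,\dots,m_r\ge1,\ k\ge0\\ m_1+\dots+m_r+k=n}}\frac{d_k}{d_n}\prod_{i=1}^r\ell(m_i\delta).
\end{equation}
We have $d_k\ne0$ and $d_k\sim k^z/\Gamma(\theta)$. Hence $|d_k/d_n|\le C((k+1)/n)^\zeta$ for $0\le k\le n$. Also, for fixed $\varepsilon>0$, $d_k/d_n-(k/n)^z\to0$ uniformly for $\varepsilon n<k\le n$.

At most $n^{r-1}$ tuples $(m_i)$ correspond to each $k$. So the part of the $r$-th term of \eqref{eq:riemann} with $k\le\varepsilon n$ has modulus at most
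\[
C'\,\frac{(Lt)^r}{r!}\Big(\varepsilon+\frac1n\Big)^{\zeta+1}.
\]
The part with $k>\varepsilon n$ is, up to $o(1)$, a Riemann sum of a bounded continuous function. Letting $n\to\infty$ and then $\varepsilon\to0$, we see that the $r$-th term of \eqref{eq:riemann} tends to $t^{-z}$ times the $r$-th term of \eqref{eq:series}. The same bound with $\varepsilon=1$ allows us to sum the limits over $r$. By \eqref{eq:Z} and Lemma \ref{lem:limit}, this proves \eqref{eq:series} for $\xi^R$. The bound on its terms follows from the Dirichlet integral $\int(t-\sum_is_i)^\zeta\,ds=t^{\zeta+r}/(\zeta+1)_r$.

\emph{Removal of the truncation.} Let $\Omega_R$ be the event that $\xi$ has no jump of modulus greater than $R$ in $[0,t]$. These events increase and $\PP(\Omega_R)\to1$. Given $\Omega_R$, the process $\xi$ on $[0,t]$ has the law of $\xi^R$. By monotone convergence, $V(\xi_s)$ is integrable for $s\le t$. By dominated convergence, $p^R(s)\to p(s)$, so $|\ell|\le L$.

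The series for the real parameters $(\alpha,\zeta)$ bounds $M^R_{\alpha,\zeta}(t)$ uniformly in $R$. By monotone convergence, $e^{\alpha\xi_t}A_t^\zeta$ is integrable, and so $M^R_{a,z}(t)\to M_{a,z}(t)$. Since $\ell^R\to\ell$ boundedly, \eqref{eq:series} passes to the limit.

\emph{The integral equation.} Let $f(t)=t^z$, and let $*$ denote convolution on $(0,\infty)$. Then \eqref{eq:series} reads $M_{a,z}=\sum_{r\ge0}f*\ell^{*r}/r!$. Multiplication by $t$ obeys the Leibniz rule for $*$. Also $tf=\theta\,(1*f)$ and $t\ell=p-\theta$. Therefore
\[
t\,(f*\ell^{*r})=\theta\,(1*f*\ell^{*r})+r\,(p-\theta)*f*\ell^{*(r-1)} .
\]
Dividing by $r!$ and summing gives \eqref{eq:volterra}.
\end{proof}

For real orders the series has a probabilistic form. It recalls the stick-breaking description of the convex minorant \cite{PUB}, but here the law of the sticks depends on the order of the moment.

\begin{corollary}\label{cor:PD}
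Let $z>-1$ be real and assume \eqref{eq:Hsharp}. Let $(P_j)_{j\ge1}$ have the Poisson--Dirichlet law with parameter $\theta=z+1$. Then
\[
M_{a,z}(t)=t^z\;\E\prod_{j\ge1}\frac{p(tP_j)}{\theta}.
\]
\end{corollary}

\begin{proof}
Up to their order, the $P_j$ can be realized as $U_1\cdots U_{j-1}(1-U_j)$, where the $U_j$ are independent with density $\theta u^{\theta-1}$ on $(0,1)$. Put $m(t)=t^{-z}M_{a,z}(t)$. Equation \eqref{eq:volterra} says that $m(t)=\E[\theta^{-1}p(tP_1)\,m(tU_1)]$. By iteration,
\[
m(t)=\E\Big[m(tU_1\cdots U_k)\prod_{j\le k}\frac{p(tP_j)}\theta\Big].
\]
Since $|p(s)/\theta-1|\le Ls/\theta$, the products converge absolutely and are bounded by $e^{Lt/\theta}$. By \eqref{eq:series}, $m$ is bounded on $(0,t]$ and $m(0+)=1$. Let $k\to\infty$.
\end{proof}

We turn to the orders with $\zeta\le-1$, which include the negative integers. Divide \eqref{eq:comb} by $\theta$ and let $\theta\to0$. Only the $(n-1)!$ cyclic permutations survive on the right, so the average of $\Phi_0$ over all orderings is $S_n/(e^{S_n}-1)$. Under \eqref{eq:H}, Lemma \ref{lem:limit} then recovers the identity of Chaumont, Hobson and Yor \cite{CHY}:
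\begin{equation}\label{eq:CHY}
M_{a,-1}(t)=\frac1t\,\E\Big[e^{a\xi_t}\frac{\xi_t}{e^{\xi_t}-1}\Big].
\end{equation}
The remaining orders are reached by a recurrence of the kind used in \cite{SV}.

\begin{corollary}\label{cor:neg}
Let $\zeta\le-1$ and assume \eqref{eq:H}. Let $N\ge0$ be the least integer such that $\zeta+N>-1$ or $z+N=-1$. Then
\[
M_{a,z}(t)=\Big(\prod_{j=1}^N\frac{\partial_t-\psi(a-j)}{z+j}\Big)M_{a-N,\,z+N}(t),
\]
where the last moment is given by \eqref{eq:series} or \eqref{eq:CHY}.
\end{corollary}

\begin{proof}
Since $\alpha+\zeta\le\alpha-1\le\alpha$, the pair $(a-1,z+1)$ also satisfies \eqref{eq:H}. For $0<u<t$ we have $A_t^{z+1}=A_u^{z+1}+(z+1)\int_u^te^{\xi_s}A_s^z\,ds$. Multiply by $e^{(a-1)\xi_t}$ and average. Independence of the increments gives
\[
M_{a-1,z+1}(t)=e^{(t-u)\psi(a-1)}M_{a-1,z+1}(u)+(z+1)\int_u^te^{(t-s)\psi(a-1)}M_{a,z}(s)\,ds .
\]
Lemma \ref{lem:limit} justifies Fubini's theorem and shows that the integrand is continuous. Hence $(\partial_t-\psi(a-1))M_{a-1,z+1}=(z+1)M_{a,z}$. We apply this $N$ times, noting that $z+j\ne0$ for $j\le N$ and that \eqref{eq:H} implies \eqref{eq:Hsharp}.
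\end{proof}

Two examples connect these formulas with earlier ones. For a positive integer $z=n$ we have $p(s)=\sum_{j=0}^ne^{s\psi(a+j)}$. By Frullani's integral, the Laplace transform of \eqref{eq:series} at large $q$ is $n!\prod_{j=0}^n(q-\psi(a+j))^{-1}$. In the case \eqref{eq:gbm}, $\psi(j+1)-\psi(j)=\mu+j\sigma^2$, and inversion gives
\[
M_{0,n}(t)=n!\int_{0<t_1<\dots<t_n<t}e^{\sum_j(\mu+(n-j)\sigma^2)t_j}\,dt_1\cdots dt_n .
\]
This is the integral evaluated in \cite{CMSS}, where the prefactor printed as $\Gamma(n)$ should be $n!$.

Next take $a=0$ and $z=-1/2$. Here $g_{1/2}(x)=1/(e^{x/2}+1)$, so $g_{1/2}(x)+g_{1/2}(-x)=1$. If $\xi$ is symmetric, then $\ell\equiv0$ and $\E A_t^{-1/2}=t^{-1/2}$. This was proved in \cite[Corollary 2.3]{PSS} for processes that are not compound Poisson, and we see that it holds for those as well. The different expression given for them in the arXiv version of \cite{PSS} cannot be correct, since it tends to $0$ as $t\to0$.

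\section{Averages of the logistic SDE}

For $x_0,c>0$, the logistic equation $d\log x=d\xi-(c/x_0)\,x\,dt$ with $x(0)=x_0$ has the solution
\[
x(t)=\frac{x_0e^{\xi_t}}{1+cA_t}.
\]
For \eqref{eq:gbm} and $c=\mu x_0/\tilde x$, it is the equation with carrying capacity $\tilde x$ considered in \cite{CMSS}. There the mean is expanded as $x_0\sum_n(-c)^nM_{1,n}(t)$. That series diverges for all $\sigma,t>0$: Jensen's inequality $A_t\ge t\exp(t^{-1}\int_0^t\xi_sds)$ gives $M_{1,n}(t)\ge\exp(\sigma^2tn^2/6-O(n))$.

Complex orders give a convergent formula instead. For Brownian noise, exact representations are known from spectral theory \cite{SB}; the following one allows jumps.

\begin{corollary}
Let $k\ge1$ and suppose that $\int_{y>1}e^{(k-1/2)y}\,\Pi(dy)<\infty$. Then, for all $c,t>0$,
\[
\E\,x(t)^k=\frac{x_0^k}{2\pi\Gamma(k)}\int_{\mathbb R}\Gamma\big(\tfrac12-iv\big)\,\Gamma\big(k-\tfrac12+iv\big)\,c^{-1/2+iv}\,M_{k,-1/2+iv}(t)\,dv ,
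\]
where, for each $v$, the moment in the integrand is given by \eqref{eq:series}.
\end{corollary}

\begin{proof}
Mellin inversion of the beta integral gives
\[
\Gamma(k)(1+y)^{-k}=\frac1{2\pi}\int_{\mathbb R}\Gamma(-z)\Gamma(k+z)\,y^z\,dv,\qquad z=-\tfrac12+iv .
\]
Put $y=cA_t$, multiply by $x_0^ke^{k\xi_t}$ and average. Fubini's theorem applies because the gamma factors decay exponentially in $|v|$ and $M_{k,-1/2}(t)<\infty$ by Theorem \ref{thm:series}.
\end{proof}

\section{Averages at large times}

In this section $a=0$ and $-1<\zeta<0$. Then $g_\theta$ is bounded, and Theorem \ref{thm:series} applies to every L\'evy process.

Minchev and Savov \cite[Theorems 3.1 and 3.5]{MS} proved that $y^\zeta\,\PP(A_t\in dy)$, suitably normalized, converges weakly, and they factorized the limit. In our sign convention, they assume that $0<\E\xi_1<\infty$ and that $\PP(\xi_1<-t)$ is regularly varying with index below $-1$. In \cite[Section 2.5]{MS} they ask whether the result can be obtained from an assumption on the ladder time exponent alone, and whether the factorization persists beyond regularly varying tails. We give a criterion in terms of
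\[
b(t)=\frac{\PP(\xi_t\le0)}t ,
\]
the function that determines that exponent through Fristedt's formula. We assume that $b$ is eventually positive and that
\begin{equation}\label{eq:long}
\int_1^\infty b(t)\,dt<\infty,\qquad \lim_{t\to\infty}\frac{b(t-s)}{b(t)}=1\quad\text{for every }s .
\end{equation}
The first condition is equivalent to $\xi_t\to+\infty$ \cite[Theorem 48.1]{Sato}. The second holds locally uniformly in $s$ \cite[Theorem 1.2.1]{BGT}, and implies that $b$ decays more slowly than any exponential. Put
\[
\Delta(K)=\limsup_{t\to\infty}\frac1{b(t)}\int_K^{t-K}b(s)\,b(t-s)\,ds .
\]
Under \eqref{eq:long}, the condition $\Delta(K)\to0$ as $K\to\infty$ says that $b$, restricted to $[1,\infty)$, is a subexponential density. Denisov and Shneer \cite{DS} use this condition for first passage times.

\begin{lemma}\label{lem:flat}
Under \eqref{eq:long}, $p(s)/\PP(\xi_s\le0)\to1$ as $s\to\infty$.
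\end{lemma}

\begin{proof}
Let $F_s(x)=\PP(\xi_s\le x)$. If $\Pi=0$, then $\xi$ has positive drift and $F_s(0)$ vanishes or decays exponentially, which \eqref{eq:long} excludes. So there is $u>0$ such that $\lambda=\Pi(B)>0$ for $B=(u,\infty)$ or for $B=(-\infty,-u)$. Let $N_s$ count the jumps in $B$ up to time $s$, and let $J$ be independent of $\xi$ with law $\Pi(\cdot\cap B)/\lambda$. Since $\PP(N_s=k-1)=\PP(N_s=k)\,k/(\lambda s)$,
\[
\PP(\xi_s+J\le x)=\E\Big[\frac{N_s}{\lambda s}\,;\,\xi_s\le x\Big].
\]
Fix $\varepsilon\in(0,1)$. It follows that, for all $x$,
\[
|\PP(\xi_s+J\le x)-F_s(x)|\le\varepsilon F_s(x)+e_s,\qquad e_s:=\E\Big[\Big|\frac{N_s}{\lambda s}-1\Big|\,;\,\Big|\frac{N_s}{\lambda s}-1\Big|>\varepsilon\Big].
\]
By Chernoff's bound $e_s$ decays exponentially, so $e_s=o(F_s(0))$.

If $J>u$, then $\PP(\xi_s+J\le x+u)\le F_s(x)$. If $J<-u$, then $F_s(x+u)\le\PP(\xi_s+J\le x)$. In both cases we obtain $(1-\varepsilon)F_s(x+u)\le F_s(x)+e_s$. The nondecreasing function $G_s=F_s+e_s/\varepsilon$ therefore satisfies $(1-\varepsilon)G_s(x+u)\le G_s(x)$, whence
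\begin{equation}\label{eq:G}
(1-\varepsilon)^{1+|y|/u}\le\frac{G_s(y)}{G_s(0)}\le(1-\varepsilon)^{-1-|y|/u},\qquad y\in\mathbb R .
\end{equation}
As $\varepsilon$ is arbitrary, $F_s(y)/F_s(0)\to1$ for each $y$.

Since $0<\re\theta<1$, we have $g_\theta(-\infty)=1$, $g_\theta(+\infty)=0$ and $|g_\theta'(y)|\le Ce^{-\kappa|y|}$ for some $\kappa>0$. Thus
\[
\frac{p(s)}{F_s(0)}=-\int_{\mathbb R}g_\theta'(y)\,\frac{F_s(y)}{F_s(0)}\,dy .
\]
Choose $\varepsilon$ with $(1-\varepsilon)^{-1/u}<e^\kappa$. Then \eqref{eq:G} gives an integrable majorant for large $s$, and the right side tends to $-\int g_\theta'=1$.
\end{proof}

With \eqref{eq:volterra} available, no Tauberian theorem is needed. We split the convolution in the usual way for subexponential densities (compare \cite{CNW}).

\begin{theorem}\label{thm:large}
Assume \eqref{eq:long}. If $\Delta(K)\to0$ as $K\to\infty$, then for every complex $z$ with $-1<\zeta<0$,
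\begin{equation}\label{eq:asym}
\lim_{t\to\infty}\frac{\E A_t^z}{b(t)}=\int_0^\infty\E A_s^z\,ds ,
\end{equation}
where the integral converges absolutely. Moreover, we have the weak convergence of finite measures on $(0,\infty)$
\begin{equation}\label{eq:weak}
\frac{y^\zeta\,\PP(A_t\in dy)}{b(t)}\ \longrightarrow\ y^\zeta\int_0^\infty\PP(A_s\in dy)\,ds .
\end{equation}
Conversely, if \eqref{eq:asym} holds with a finite limit for one real $z\in(-1,0)$, then $\Delta(K)\to0$.
\end{theorem}

\begin{proof}
Write $M=M_{0,z}$. By Theorem \ref{thm:series}, $M$ is integrable near $0$ and locally bounded on $(0,\infty)$. Using Lemma \ref{lem:flat}, take $K$ so large that $|p(s)-sb(s)|\le sb(s)/2$ for $s\ge K$ and that $1/b$ is locally bounded on $[K,\infty)$. Put $Q(t)=\sup_{K\le s\le t}|M(s)|/b(s)$, which is finite.

For $t\ge2K$, equation \eqref{eq:volterra} gives
\[
\frac{M(t)}{b(t)}=\Big(\int_0^K+\int_K^{t-K}+\int_{t-K}^t\Big)\frac{p(t-s)}{t\,b(t)}\,M(s)\,ds=:I_1+I_2+I_3 .
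\]
As $t\to\infty$, Lemma \ref{lem:flat} and \eqref{eq:long} give $I_1\to\int_0^KM$. Since $p$ is bounded, $|I_3|\le Q(t)\,O(1/t)$. Finally,
\[
|I_2|\le\frac{2Q(t)}{b(t)}\int_K^{t-K}b(s)\,b(t-s)\,ds .
\]

Suppose that $\Delta(K)\to0$, and enlarge $K$ so that $\Delta(K)<1/8$. There are then $C$ and $t_0$ such that $|M(t)|/b(t)\le C+Q(t)/2$ for $t\ge t_0$. Hence $Q(t)\le\max(Q(t_0),2C)=:Q^*$ for all $t$. In particular $M$ is integrable. The bound $Q^*$ remains valid for every larger $K$, so
\[
\limsup_{t\to\infty}\Big|\frac{M(t)}{b(t)}-\int_0^KM(s)\,ds\Big|\le2Q^*\Delta(K).
\]
Letting $K\to\infty$ proves \eqref{eq:asym}. Along the line $z=\zeta+iv$, \eqref{eq:asym} is the pointwise convergence of the Fourier transforms, in the variable $\log y$, of the measures in \eqref{eq:weak}. L\'evy's continuity theorem gives \eqref{eq:weak}.

For the converse, $z$ is real, so $p$ and $M$ are positive. Then $\limsup_tI_2\le\int_K^\infty M$. There is also $c>0$ with $M(s)\ge c\,b(s)$ for large $s$. For large $K$, the symmetry $s\leftrightarrow t-s$ gives
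\[
I_2\ge\frac c{2b(t)}\int_K^{t-K}\frac{t-s}t\,b(s)\,b(t-s)\,ds=\frac c{4b(t)}\int_K^{t-K}b(s)\,b(t-s)\,ds .
\]
Hence $\Delta(K)\le(4/c)\int_K^\infty M\to0$.
\end{proof}

The right side of \eqref{eq:asym} is the limit as $q\downarrow0$ of the Laplace transform computed in \cite{PS}. The limit in \eqref{eq:weak} thus has, up to normalization, the same Mellin transform as the law factorized in \cite{MS}. This answers their second question affirmatively. It also answers the first, with the hypothesis placed on $b$ rather than on a derivative of the ladder time exponent.

For an example outside \cite{MS}, let $\xi=S-S'$, where $S$ and $S'$ are independent stable subordinators of indices $\rho<\rho'<1$. This process has no mean. The function $y^{\rho'}\PP(S_1'\ge y)$ is bounded and has a positive limit, and $\E S_1^{-\rho'}<\infty$. By scaling and dominated convergence,
\[
b(t)=t^{-1}\,\PP\big(S_1'\ge t^{1/\rho-1/\rho'}S_1\big)\sim C\,t^{-\rho'/\rho},\qquad C>0 .
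\]
So \eqref{eq:long} holds and $\Delta(K)=O(K^{1-\rho'/\rho})$. Every moment $\E A_t^z$ with $-1<z<0$ is therefore asymptotic to a positive constant times $t^{-\rho'/\rho}$.

\section{Conclusions}

We have extended the determinant evaluation of moments from Brownian motion and positive integer orders to general L\'evy processes and complex orders. The mechanism is the identity \eqref{eq:comb}, which turns a symmetrized power of a randomly weighted Riemann sum into a sum of products over cycles.

For $\re z>-1$, the series \eqref{eq:series} holds exactly when the moment exists. For $\re z\le-1$, our formulas require the two exponential moments in \eqref{eq:H}, and we do not claim that this condition is necessary. The equation \eqref{eq:volterra} also yields the large-time behaviour when $\PP(\xi_t\le0)/t$ is a subexponential density. Under \eqref{eq:long}, that condition is necessary for \eqref{eq:asym}.

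\end{document}
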